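\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\K}{\mathsf{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Log-local for self-intersecting divisors]{The log-local correspondence\\ for self-intersecting divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

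\begin{document}

\begin{abstract}
Let $D$ be an irreducible divisor with smooth branches in a smooth projective variety. Under a positivity assumption, we identify the genus zero logarithmic virtual class of maximal contact with $D$ with a Chern class built from the normalisation of $D$. For a nodal anticanonical curve on a del Pezzo surface of degree at least two, we deduce a formula in terms of the local invariants of a one-point blowup. In degree at least four the formula extends to all genera. In degrees three and two it expresses the curve counts which model the BPS indices of the $E_6$ and $E_7$ Minahan--Nemeschansky theories through Gopakumar--Vafa invariants.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent Fix a smooth complex projective variety $X$ and an irreducible divisor $D\subseteq X$. If $D$ is smooth and nef, rational curves with maximal contact to $D$ are counted by the local Gromov--Witten theory of $\OO_X(-D)$ \cite{vGGR}. This fails once $D$ crosses itself: a nodal plane cubic has three flex lines and a smooth one has nine, yet they define the same line bundle. We determine what replaces the local theory.

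Let $\nu\colon Y\to X$ be the normalisation of $D$. We call $D$ \textbf{immersed} if $Y$ is smooth and $\nu$ is unramified. Every normal crossings divisor is immersed.

\begin{introthm}[Theorem~\ref{thm:trace}]\label{thm:A}
Let $D$ be immersed and let $\beta$ be a curve class with $d=D\cdot\beta>0$. Suppose that the normal bundle of $\nu$ is positive in the sense of \S\ref{sec:setup}. Then in the Chow group of the space $\K_{0,n}(X,\beta)$ of stable maps,
\[
\rho_*[\K^{\max}_{0,n}(X|D,\beta)]^{\virt}=(-1)^{d-1}\,\ev_1^*D\cdot c_{d-1}\big(R\pi_*Lf^*\nu_*\OO_Y\big)\cap[\K_{0,n}(X,\beta)]^{\virt}.
\]
Here the first marking has contact order $d$ along one branch of $D$, and $\rho$ forgets the logarithmic structure.
\end{introthm}

The proof reduces to smooth divisors, one branch at a time. The branches cannot be separated on $X$, but they can be separated along any curve of genus zero. As a result $R\pi_*Lf^*\nu_*\OO_Y$ is a bundle of $d$-dimensional commutative algebras. Maximal contact occurs exactly where the algebra is local, and the trace gives equations for this locus.

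\subsection*{Nodal anticanonical curves}
For del Pezzo surfaces the right-hand side can be rewritten using a Calabi--Yau threefold. Let $S$ be a del Pezzo surface and $D$ an irreducible nodal anticanonical curve. Let $S'\to S$ be the blowup of a general point, with exceptional curve $E$. Write $N^{\log}_{g,\beta}$ for the maximal contact invariant of $(S|D)$ with insertion $(-1)^g\lambda_g$, and $N^{\loc}_{g,\gamma}$ for the invariant of the total space of $\omega_{S'}$.

\begin{introthm}[Theorems~\ref{thm:delpezzo} and~\ref{thm:allgenus}]\label{thm:B}
If $D^2\geq 2$ then
\[
N^{\log}_{0,\beta}=(-1)^{d-1}d\,\Big(\sum_{m=0}^{d-1}N^{\loc}_{0,\beta-mE}-\epsilon_\beta\Big),
\]
where $\epsilon_\beta=1/k^3$ if $D^2=2$ and $\beta=kD$, and $\epsilon_\beta=0$ otherwise. If $D^2\geq4$ then moreover
\[
\sum_{g\geq0}N^{\log}_{g,\beta}\,\hbar^{2g-1}=(-1)^{d-1}\,2\sin(d\hbar/2)\sum_{g\geq0}\sum_{m\in\mathbb Z}N^{\loc}_{g,\beta-mE}\,\hbar^{2g-2}.
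\]
\end{introthm}

The curve $E$ has normal bundle $\OO(-1)^{\oplus2}$ in the threefold, and summing over $m$ is the numerical effect of a conifold transition \cite{LR}. In genus zero the term $m=0$ is the invariant of a smooth anticanonical curve, so the remaining terms measure the effect of the node.

\subsection*{BPS states in four and five dimensions}
Hollands and Neitzke computed BPS indices $\Omega(n\gamma_1)$ of the four-dimensional $E_6$ Minahan--Nemeschansky theory. They found them close to, but different from, five-dimensional counts attached to a local del Pezzo surface, and they asked for the precise relation \cite[\S1.2, Problem~6]{HN}. The question is repeated for $E_7$ in \cite[\S4]{HHN}.

The algebro-geometric counterparts of these indices are the log BPS numbers of $(S|D)$ with $D^2=3$ and $D^2=2$. For these numbers Theorem~\ref{thm:B} gives an answer (Corollary~\ref{cor:bps}): there is an exact linear relation, which uses the five-dimensional theory with flavour symmetry $E_7$ in the first case and $E_8$ in the second. We do not prove that the spectral network indices of \cite{HN,HHN} equal log BPS numbers. We compare values in \S\ref{sec:bps}.

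\subsection*{Relation to previous work}
For smooth $D$, Theorem~\ref{thm:A} is the correspondence of \cite{vGGR} in the marked form of \cite{FW}, with a different proof. The higher genus version for smooth divisors involves correction terms from the Gromov--Witten theory of $D$ \cite{BFGW}. For divisors with several smooth components, the expected correspondence fails in general \cite{NR}. It holds for multi-root stacks \cite{BNTY}, and numerically for nef Looijenga pairs with at least two boundary components \cite{BBvG}. The technique of treating each branch as a separate smooth divisor is the rank reduction of \cite{NR,BNTY}.

The closest work is that of van Garrel, Nabijou and Schuler \cite{vGNS}. They treat a curve with one node on a surface, by blowing up the node. When the strict transform $\widetilde D$ has $\widetilde D^2\geq0$, that is $D^2\geq4$, they identify the logarithmic theory with the theory of $\OO(-\widetilde D)$ \emph{relative to} the exceptional curve. For toric surfaces they also remove the relative condition. Theorem~\ref{thm:A} allows any dimension and any number of self-intersections, and its right-hand side is an absolute theory. Theorem~\ref{thm:B} covers the non-toric surfaces, including the degrees two and three which lie outside their range. Its all-genus part uses their main theorem as an input.

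Describing tangency by equations on a space of stable maps goes back to Gathmann \cite{Gat}. The Chern class in Theorem~\ref{thm:A} is analogous to Lehn's expression for the punctual locus of a Hilbert scheme \cite{Lehn}.

\subsection*{User's guide}
Theorem~\ref{thm:A} is proved in \S\ref{sec:trace}. In \S\ref{sec:blowup} we combine it with a blowup formula (Proposition~\ref{prop:blowup}) to obtain Theorem~\ref{thm:B} in genus zero. The all-genus statement is proved in \S\ref{sec:conifold}, which can be read independently. Chow groups have rational coefficients. For a coherent sheaf $F$ on a smooth target we write $\R(F)=R\pi_*Lf^*F$, where $\pi$ is the universal curve and $f$ the universal map. This is a perfect complex whose formation commutes with base change.

\section{Self-intersections I: the trace section}\label{sec:trace}

\subsection{Geometric setup}\label{sec:setup}
Let $D\subseteq X$ be an irreducible immersed divisor and let $N=\nu^*T_X/T_Y$. \'Etale locally on $X$, the morphism $\nu$ is a disjoint union of embeddings of smooth divisors. The singular points of $D$ are those with more than one preimage. We write $X^\circ$ for their complement and $D^\circ=D\cap X^\circ$.

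Fix $\beta$ with $d=D\cdot\beta>0$. We say that $N$ is \textbf{positive} if the following holds for every map $f\colon C\to X$ of class $\beta$ from a prestable curve of genus zero: whenever $f$ lifts to $g\colon T\to Y$ on a connected subcurve $T\subseteq C$, we have $\deg g^*N\geq0$, with strict inequality if $T=C$. This holds if $N$ is ample, if $Y$ contains no rational curves, or if $D$ is smooth and nef.

Choose a resolution $\widetilde X\to X$, an isomorphism over $X^\circ$, on which the preimage of $D$ is a simple normal crossings divisor $\widetilde Y+\sum E_i$. Here $\widetilde Y$ is the strict transform and $\bigcup E_i=\widetilde X\setminus X^\circ$. For $n\geq1$ let
\[
\K^{\max}=\K^{\max}_{0,n}(X|D,\beta)
\]
be the space of stable logarithmic maps \cite{Chen,AC,GS} to this pair, in the class pulled back from $\beta$. The marking $x_1$ has contact order $d$ along $\widetilde Y$, and all other contact orders vanish. If $D$ has normal crossings we may obtain $\widetilde X$ by blowing up strata, and we recover the logarithmic theory of $(X|D)$ by \cite{AW}. Put
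\[
\K=\K_{0,n}(X,\beta),\qquad \V=\R(\nu_*\OO_Y),
\]
and let $\rho\colon\K^{\max}\to\K$ be the natural morphism.

\begin{theorem}\label{thm:trace}
If $N$ is positive, then $\V$ is a vector bundle of rank $d$ and
\[
\rho_*[\K^{\max}]^{\virt}=(-1)^{d-1}\ev_1^*D\cdot c_{d-1}(\V)\cap[\K]^{\virt}.
\]
\end{theorem}

The proof occupies the rest of this section.

\subsection{Separating the branches}
By \cite{Rydh}, the unramified morphism $\nu$ factors as a closed embedding $Y\hookrightarrow X'$ followed by an \'etale morphism of algebraic spaces $X'\to X$, with the following property. To lift a morphism $C\to X$ to $X'$ is to give an open subscheme of $C\times_XY$ which maps to $C$ by a closed embedding. This subscheme is then the preimage of $Y$. Note that $Y\subseteq X'$ is a smooth divisor with normal bundle $N$.

Let $f\colon C\to X$ be a map from a prestable curve of genus zero. Let $Z_1,\ldots,Z_\ell$ be the connected components of $Z=C\times_XY$.

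\begin{lemma}\label{lem:branches}
Each $Z_a\to C$ is a closed embedding, and so defines a lift $f_a\colon C\to X'$. Let $(L_a,s_a)$ be the pullback of $\OO_{X'}(Y)$ with its canonical section. There is an isomorphism of algebra objects in the derived category
\begin{equation}\label{eq:split}
Lf^*\nu_*\OO_Y\cong\prod_{a=1}^{\ell}\big[L_a^{-1}\xrightarrow{s_a}\OO_C\big].
\end{equation}
\end{lemma}

\begin{proof}
The morphism $Z_a\to C$ is finite and unramified, so it suffices to show that it is injective on points. Over an irreducible component of $C$, the scheme $Z$ is the disjoint union of a finite scheme and a finite \'etale cover. The cover is trivial because the component is $\PP^1$. Hence the reduction of $Z_a$ is either a point, or a union of copies of components of $C$ glued over nodes. In the second case its dual graph is connected and maps locally injectively to the dual tree of $C$. Such a map is an isomorphism onto a subtree. A subtree contains every edge joining two of its vertices, so $Z_a\to C$ is injective.

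The inclusion $Y\subseteq X'\times_XY$ gives an algebra map $Lf^*\nu_*\OO_Y\to Lf_a^*\OO_Y$, whose target is the Koszul complex of $s_a$. Near a point $c\in C$, the source is \'etale locally a product with one factor for each branch of $D$ at $f(c)$. These branches correspond to the points of $Z$ over $c$, and hence to those $Z_a$ which contain $c$. This proves \eqref{eq:split}.
\end{proof}

Put $d_a=\deg L_a$. On a component of $C$ inside $Z_a$ the bundle $L_a$ is the pullback of $N$. On any other component $s_a$ is nonzero, and it has a zero if that component meets $Z_a$. So if $N$ is positive and $f$ has class $\beta$, then every $L_a$ is nef and every $d_a$ is positive.

\begin{lemma}\label{lem:local}
If $L_a$ is nef and $d_a>0$, then $V_a=R\Gamma(C,[L_a^{-1}\to\OO_C])$ is concentrated in degree zero, and is a local algebra of dimension $d_a$.
\end{lemma}

\begin{proof}
We have $H^0(L_a^{-1})=0$ and $H^1(\OO_C)=0$, which gives the first claim and the dimension. Write $A$ for the Koszul complex. The algebra $V_a$ surjects onto $H^0(\OO_{Z_a})$, which is local because $Z_a$ is connected. An element of the kernel is a morphism $\OO_C\to A$ which factors through $\mathcal H^{-1}(A)[1]$. The product of two such elements factors through a complex in degrees $\leq-2$, and every morphism from such a complex to $A$ is zero. So the kernel has square zero.
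\end{proof}

\subsection{The trace section}
Assume from now on that $N$ is positive. By Lemmas~\ref{lem:branches} and~\ref{lem:local}, $\V$ is a locally free sheaf of commutative algebras of rank $d$, with fibres $\prod_aV_a$. Consider
\[
\K_Y=\K\times_{\ev_1,X}Y,\qquad[\K_Y]^{\virt}=\nu^![\K]^{\virt}.
\]
A point of $\K_Y$ is a stable map together with a point of $Z$ over $x_1$. Evaluation at this point is an algebra homomorphism $\varepsilon\colon\V\to\OO_{\K_Y}$. We also have the trace $\Tr\colon\V\to\OO_{\K_Y}$, with $\Tr(1)=d$. Define
\[
\sigma=\Tr-d\,\varepsilon\ \in\ H^0\big(\K_Y,(\V/\OO)^\vee\big),
\]
a section of a bundle of rank $d-1$. Let $\mathsf W$ be its zero scheme.

\begin{lemma}\label{lem:zeros}
A point of $\K_Y$ lies in $\mathsf W$ if and only if $Z$ is connected. In that case $f(C)\subseteq X^\circ$.
\end{lemma}

\begin{proof}
Let $\varepsilon_a$ be the residue character of $V_a$. Then $\Tr=\sum_a d_a\varepsilon_a$ with all $d_a>0$, while $\varepsilon$ is one of the $\varepsilon_a$. These characters are linearly independent, so $\sigma$ vanishes exactly when $\ell=1$. Then $Z\to C$ is injective by Lemma~\ref{lem:branches}, so no point of $f(C)$ has two preimages in $Y$.
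\end{proof}

The localised Euler class $\sigma^![\K_Y]^{\virt}\in A_*(\mathsf W)$ pushes forward to the right-hand side of Theorem~\ref{thm:trace}. We must identify it with the logarithmic class.

\subsection{Logarithmic maps avoid the singular locus}
The following lemma does not use positivity.

\begin{lemma}\label{lem:log}
If $f\colon C\to X$ is induced by a point of $\K^{\max}$, then exactly one $d_a$ is nonzero.
\end{lemma}

\begin{proof}
The lift $f_a$ determines a logarithmic map to $\widetilde X\times_XX'$, which is strict and \'etale over $\widetilde X$. The pullback of $Y\subseteq X'$ to this space is supported on the boundary. It is the sum of its strict transform $Y^\dagger$ and of divisors lying over the $E_i$. By the balancing condition \cite[\S1.4]{GS}, its degree $d_a$ on $C$ is the sum of its contact orders at the markings. This sum is $d$ if $x_1$ maps to $Y^\dagger$, and zero otherwise.

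The image of $x_1$ in $\widetilde Y$ determines a point of $Z$ over $x_1$. The marking maps to $Y^\dagger$ exactly when this point lies in $Z_a$, which happens for one index $a$.
\end{proof}

Since all $d_a$ are positive, it follows that $Z$ is connected. Thus $\K^{\max}$ and $\mathsf W$ both lie over the open substack $\K^\circ\subseteq\K$ of maps to $X^\circ$. In particular $\K^{\max}$, with its obstruction theory, is the space of stable logarithmic maps to the smooth pair $(X^\circ|D^\circ)$.

\subsection{Comparison of virtual classes}\label{sec:comparison}
Let $\mathfrak U$ be the stack of $n$-pointed prestable curves of genus zero with a nef line bundle $L$ of degree $d$ and a section $s$. It is a vector bundle of rank $d+1$ over an open substack of the Picard stack, so it is smooth of dimension $n-3+d$. The divisor $D^\circ$ gives a morphism
\[
\varphi\colon\K^\circ\to\mathfrak U
\]
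with perfect obstruction theory dual to $\R(T_{X^\circ}(-\log D^\circ))$. Functoriality of virtual pullback \cite[Theorem~4.8]{Man} gives $\varphi^![\mathfrak U]=[\K^\circ]^{\virt}$.

We will use a smooth cover of $\mathfrak U$. Take the target $\PP^2\times\PP^3$ with the divisor $H\times\PP^3$, for $H$ a line. Its logarithmic tangent bundle is globally generated, so the morphisms
\begin{equation}\label{eq:cover}
\K_{0,n}(\PP^2\times\PP^3,(d,e))\to\mathfrak U
\end{equation}
are smooth. They are jointly surjective as $e$ varies, since $L$ is generated by two sections and $C$ embeds in $\PP^3$.

Let $\mathfrak U_1\subseteq\mathfrak U$ be the smooth divisor $s(x_1)=0$. The Koszul complex of $s$ defines $\V$ on $\mathfrak U$ and $\sigma$ on $\mathfrak U_1$, compatibly with $\varphi$. Let $\mathfrak W\subseteq\mathfrak U_1$ be the zero locus of $\sigma$. By Lemma~\ref{lem:zeros} applied to \eqref{eq:cover}, its points are those where $s^{-1}(0)$ is connected. Let $\mathfrak W^\circ$ be the open part where $C$ is smooth and $s\neq0$. There $s$ has divisor $dx_1$, so $\mathfrak W^\circ$ is irreducible of dimension $n-3$.

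\begin{lemma}\label{lem:W}
The substack $\mathfrak W^\circ$ is reduced and dense in $\mathfrak W$.
\end{lemma}

\begin{proof}
Every component of $\mathfrak W$ has dimension at least $\dim\mathfrak U_1-(d-1)=n-3$. Stratify $\mathfrak W$ by the dual graph, the multidegree of $L$, and the union $T$ of the components on which $s$ vanishes identically. Consider a stratum of curves with $e$ nodes.

If $T$ is empty then $(L,s)$ is determined by the divisor $dx_1$, so the stratum has dimension $n-3-e$. Otherwise $s^{-1}(0)=T$ as a set. Let $j\leq e$ be the number of connected components of $\overline{C\setminus T}$. On each of them $s$ vanishes only at the point of attachment, so it is determined up to a scalar. Allowing for the automorphisms of $L$, the stratum has dimension at most
\[
(n-3-e)+j-1\leq n-4.
\]
This proves density.

For reducedness, work near $\mathfrak W^\circ$ and choose a coordinate $t$ on $C=\PP^1$ vanishing at $x_1$. The divisor of $s$ is given by a polynomial $t^d+a_1t^{d-1}+\ldots+a_{d-1}t$, and the $a_i$ form part of a coordinate system on a smooth chart of $\mathfrak U_1$. The bundle $\V/\OO$ has basis $t,\ldots,t^{d-1}$, and $\sigma(t^i)$ is the $i$th power sum of the roots. By Newton's identities these power sums generate the ideal $(a_1,\ldots,a_{d-1})$.
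\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $\mathfrak L$ be the stack of basic logarithmic maps to $[\Aone/\mathbb G_m]$ with contact orders $(d,0,\ldots,0)$ whose underlying map lies in $\mathfrak U$. Then
\[
\K^{\max}=\K^\circ\times_{\mathfrak U}\mathfrak L,\qquad[\K^{\max}]^{\virt}=\varphi^![\mathfrak L],
\]
and $\mathfrak L$ is logarithmically smooth \cite{AW}. So $\mathfrak L$ is reduced, and the locus where its logarithmic structure is trivial is dense. This locus is $\mathfrak W^\circ$.

The morphism $\mathfrak L\to\mathfrak U$ is finite. Indeed, its base change along \eqref{eq:cover} forgets the logarithmic structure on stable logarithmic maps to a projective target, and this is representable and finite \cite[Theorem~1.2.1]{Chen}. By Lemma~\ref{lem:W}, the class $[\mathfrak L]$ therefore pushes forward to $[\mathfrak W]=\sigma^![\mathfrak U_1]$. Virtual pullback commutes with finite pushforward and with Gysin maps \cite[Theorems~4.1 and~4.3]{Man}. Hence $[\K^{\max}]^{\virt}$ pushes forward to
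\[
\varphi^!\sigma^![\mathfrak U_1]=\sigma^!\nu^![\K^\circ]^{\virt}=\sigma^![\K_Y]^{\virt}\in A_*(\mathsf W),
\]
where the last equality holds because $\mathsf W$ lies over $\K^\circ$. Pushing forward to $\K$ gives the result.
\end{proof}

\section{Self-intersections II: blowup formula}\label{sec:blowup}

\subsection{Del Pezzo surfaces}\label{sec:delpezzo}
Let $S$ be a del Pezzo surface and $D$ an irreducible anticanonical curve with a node $p$. Then $Y=\PP^1$ and $\deg N=D^2-2$. Let $b\colon S'\to S$ be the blowup of a general point, with exceptional curve $E$. If $D^2\geq2$ then $S'$ is del Pezzo. We identify classes on $S$ with their pullbacks to $S'$, and put
\[
N^{\log}_{0,\beta}=\deg[\K^{\max}_{0,1}(S|D,\beta)]^{\virt},\qquad
N^{\loc}_{g,\gamma}=\int_{[\K_{g,0}(S',\gamma)]^{\virt}}\mathrm e(R^1\pi_*f^*\omega_{S'}).
\]

\begin{theorem}\label{thm:delpezzo}
Suppose that $D^2\geq2$ and $d=D\cdot\beta>0$. With $\epsilon_\beta$ as in Theorem~\ref{thm:B},
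\[
N^{\log}_{0,\beta}=(-1)^{d-1}d\,\Big(\sum_{m=0}^{d-1}N^{\loc}_{0,\beta-mE}-\epsilon_\beta\Big).
\]
\end{theorem}

The proof uses the following identity of total Chern classes, established in \S\ref{sec:proofblowup}.

\begin{proposition}\label{prop:blowup}
Let $b\colon S'\to S$ be the blowup of a point $q$ on any smooth projective surface, and let $\beta\neq0$. Then
\[
c(\R(\OO_q))\cap[\K_{0,0}(S,\beta)]^{\virt}=\sum_{m\geq0}b_*\Big(c\big(-\R(\OO_E(-1))\big)\cap[\K_{0,0}(S',\beta-mE)]^{\virt}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:delpezzo}]
In $K$-theory we have
\[
[\nu_*\OO_Y]=[\OO_S]-[\omega_S]+[\OO_p],\qquad[\omega_{S'}]=b^*[\omega_S]+[\OO_E(-1)].
\]
Moving $p$ in $S$ does not change Chern numbers. Moreover $\R(b^*\omega_S)$ is pulled back from $\K_{0,0}(S,\beta)$, since stabilisation contracts only trees of rational curves. Cap Proposition~\ref{prop:blowup} with $c(-\R(\omega_S))$ and take degrees. The space $\K_{0,0}(S',\beta-mE)$ has virtual dimension $d-m-1$, so the projection formula gives
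\begin{equation}\label{eq:twisted}
\int_{[\K_{0,0}(S,\beta)]^{\virt}}c_{d-1}(\V)=\sum_{m=0}^{d-1}N^{\loc}_{0,\beta-mE}.
\end{equation}
The bundle $N$ is positive unless $D^2=2$ and $\beta=kD$. When it is positive, the result follows from \eqref{eq:twisted}, Theorem~\ref{thm:trace} and the divisor equation. The remaining case is treated in \S\ref{sec:two}.
\end{proof}

\subsection{Proof of the blowup formula}\label{sec:proofblowup}
Choose a smooth connected curve $G\subseteq S$ of positive genus through $q$, with strict transform $G'$. Then
\[
[\OO_G(q)]=[\OO_G]+[\OO_q],\qquad[\OO_{G'}]=b^*[\OO_G]-[\OO_E(-1)].
\]
Since $c(\R(\OO_G))$ is invertible, it suffices to prove
\begin{equation}\label{eq:G}
c(\R(\OO_G(q)))\cap[\K_{0,0}(S,\beta)]^{\virt}=\sum_{m\geq0}b_*\Big(c(\R(\OO_{G'}))\cap[\K_{0,0}(S',\beta-mE)]^{\virt}\Big).
\end{equation}

\subsubsection{Two degenerations}
Degenerate $S$ to the normal cone of $G$. The central fibre is $S\cup P$, where $P$ is a ruled surface over $G$, glued along a section $G_0$. The curve $G$ specialises to a disjoint section $G_\infty$, and $q$ to a point of it. As in \cite[\S5]{GPS}, blow up the family of points $q$. This gives a degeneration of $S'$ to $S\cup P'$, where $P'$ is the blowup of $P$ at $q\in G_\infty$. The sheaves in \eqref{eq:G} extend flatly to these families, with limits $\OO_{G_\infty}(q)$ and $\OO_{G'_\infty}$.

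Apply the degeneration formula \cite{Li} to both sides of \eqref{eq:G} and push forward to $\K_{0,0}(S,\beta)$. We obtain sums over bipartite trees with labelled edges. The limit sheaves are supported away from $S$, so the Chern classes are products of factors indexed by the $P$-vertices or the $P'$-vertices. The $S$-vertices and the gluing factors are the same on both sides.

Consider a $P'$-vertex $v$ with moduli space $\K'_v$. As $G$ has positive genus, its curves map to a single fibre over $G$. As $\beta\neq0$, it has $k\geq1$ edges. Its class is $aF-m_vE$, where $F$ is the fibre class and $a$ is the sum of the contact orders. The integers $m_v$ add up to $m$. Let $\K_v$ be the space for the $P$-vertex with the same edges, which has class $aF$. Then
\[
\operatorname{vdim}\K_v=a+k-1,\qquad\operatorname{vdim}\K'_v=a-m_v+k-1.
\]
These curves are contracted in $S$. So the gluing and the pushforward factor through the maps from $\K_v$ and $\K'_v$ to
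\[
B_k=\begin{cases}G&\text{if }k\leq2,\\ G\times\overline M_{0,k}&\text{if }k\geq3.\end{cases}
\]
It is enough to show that the two vertex classes have the same image in $A_*(B_k)$ after summing over $m_v$, and that negative $m_v$ contribute zero. We use two facts about dimensions:
\begin{enumerate}
\item[(i)] A class on $B_k$ of dimension at least $k$ vanishes, unless $k=1$ and it is a multiple of $[G]$.
\item[(ii)] A class of dimension at least $k-1$ supported over $q$ vanishes, unless $k=1$ and it is a multiple of $[q]$.
\end{enumerate}
Let $\kappa_a$ be the integral of $\mathrm e(R^1\pi_*f^*\OO(-1))$ over the space of genus zero, degree $a$ relative maps to $(\PP^1|0)$ with one marking, of contact order $a$.

\subsubsection{Contribution of a $P$-vertex}
The bundle $U=R^1\pi_*f^*\OO_P(-G_\infty)$ has rank $a-1$, and
\[
c\big(\R(\OO_{G_\infty}(q))\big)=c\big((\OO\oplus U)\otimes\OO_G(q)\big).
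\]
The terms not involving $q$ have degree at most $a-1$. By (i) they contribute only if $k=1$. Restricting to a general fibre shows that they then contribute $\kappa_a[G]$.

The terms involving $q$ have degree at most $a$, and the term of degree $a$ is $q\cdot c_{a-1}(U)$. By (ii) they contribute only if $k=1$, and then they contribute $\kappa_a[q]$. The total is $\kappa_a([G]+[q])$ for $k=1$, and zero for $k>1$.

\subsubsection{Contribution of a $P'$-vertex}
The divisor $G'_\infty$ has degrees $1,1,0$ on $F,E,F-E$. Hence $\K'_v$ is empty if $m_v>a$.

If $m_v<a$, then $c(\R(\OO_{G'_\infty}))$ is the Chern class of the bundle $R^1\pi_*f^*\OO_{P'}(-G'_\infty)$, of rank $a-m_v-1$. So the vertex class lives in dimensions at least $k$. If $m_v\neq0$ it is supported over $q$, and contributes zero by (ii). If $m_v=0$, then (i) and restriction to a general fibre give $\kappa_a[G]$ for $k=1$, and zero otherwise.

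If $m_v=a$, then all curves map to the $(-1)$-curve $F-E$, which is disjoint from $G'_\infty$. The vertex class is $[\K'_v]^{\virt}$, which has dimension $k-1$ and is supported over $q$. By (ii) only $k=1$ contributes. Since $F-E$ has normal bundle $\OO(-1)$ and meets $G_0$ transversely in one point, the contribution is $\kappa_a[q]$.

The total is again $\kappa_a([G]+[q])$ for $k=1$, and zero for $k>1$. This proves \eqref{eq:G} and Proposition~\ref{prop:blowup}.\qed

\subsection{Covers of the boundary in degree two}\label{sec:two}
Suppose that $D^2=2$ and $\beta=kD$, so that $N\cong\OO_Y$ and $d=2k$. Write $\mathsf M=\K_{0,0}(S,\beta)$. Positivity fails only for the maps which lift to $Y$. Such a lift is unique, and these maps form a closed substack
\[
\mathsf M_Y=\K_{0,0}(Y,k)\subseteq\mathsf M.
\]
The sequence $0\to T_Y\to\nu^*T_S\to\OO_Y\to0$ shows that $\mathsf M$ is unobstructed along $\mathsf M_Y$, and that $\mathsf M_Y$ is a smooth divisor with trivial normal bundle. It also shows that $\ev_1\colon\K_{0,1}(S,\beta)\to S$ is transverse to $\nu$ along $\K_{0,1}(Y,k)\subseteq\K_Y$, because a nonzero normal deformation is nowhere zero on the curve. So $\K_Y$ is smooth of dimension $2k-1$ there, and
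\[
\K_Y=\K_{0,1}(Y,k)\sqcup\K_Y^\flat.
\]
Since $\K_Y\to\mathsf M$ is the universal family of the schemes $Z$, this splits the algebra $\V$ on $\mathsf M$ as
\[
\V=\OO_{\mathsf M_Y}\times\V^\flat.
\]
Every component $Z_a$ belonging to $\K^\flat_Y$ has $L_a$ nef and $d_a>0$. By Lemma~\ref{lem:local}, $\V^\flat$ is a bundle of rank $d$. We define $\sigma$ on $\K_Y^\flat$ using $\V^\flat$.

Over a point of $\mathsf M_Y$, the fibre of $\K_Y^\flat$ is the preimage in $C$ of the two points of $Y$ above the node. It therefore has at least two components. By the proof of Lemma~\ref{lem:zeros} and by Lemma~\ref{lem:log}, neither the zeros of $\sigma$ nor the points of $\K^{\max}$ lie over $\mathsf M_Y$. Away from $\mathsf M_Y$ we have $\V^\flat=\V$, so the rest of the proof of Theorem~\ref{thm:trace} is unchanged. The class $[\K_Y^\flat]^{\virt}$ pushes forward to $d[\mathsf M]^{\virt}$, because the other component has one-dimensional fibres. We conclude that
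\begin{equation}\label{eq:flat}
N^{\log}_{0,\beta}=(-1)^{d-1}d\int_{[\mathsf M]^{\virt}}c_{d-1}(\V^\flat).
\end{equation}

As $\mathsf M_Y$ has trivial normal bundle, $c(\V)=c(\V^\flat)(1+[\mathsf M_Y])$, and $\V$ and $\V^\flat$ restrict to the same $K$-theory class on $\mathsf M_Y$. The class $L\nu^*\nu_*\OO_Y$ on $\PP^1$ has rank zero and degree $2$, so it equals $2[\OO]-2[\OO(-1)]$. Hence
\[
\int_{[\mathsf M]^{\virt}}\big(c_{d-1}(\V)-c_{d-1}(\V^\flat)\big)=\int_{\K_{0,0}(\PP^1,k)}\mathrm e\big(R^1\pi_*f^*\OO(-1)^{\oplus2}\big)=\frac1{k^3}
\]
by the Aspinwall--Morrison formula \cite{FP}. Together with \eqref{eq:twisted} and \eqref{eq:flat}, this completes the proof of Theorem~\ref{thm:delpezzo}.\qed

\begin{remark}
Some positivity is necessary. If $D^2=1$ and $\beta=D$, then the right-hand side of Theorem~\ref{thm:trace} has degree $12$, the number of nodal curves in a general anticanonical pencil. The logarithmic invariant is $11$, since by Lemma~\ref{lem:log} the curve $D$ itself does not contribute. We do not obtain a formula in degree one.
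\end{remark}

\subsection{Comparison with BPS indices}\label{sec:bps}
Define the log BPS numbers $\Omega_\beta$ of $(S|D)$ and the Gopakumar--Vafa invariants $n_\gamma$ of $\omega_{S'}$ by
\[
(-1)^{d-1}N^{\log}_{0,\beta}=\sum_{j|\beta}\frac{\Omega_{\beta/j}}{j^2},\qquad N^{\loc}_{0,\gamma}=\sum_{j|\gamma}\frac{n_{\gamma/j}}{j^3}.
\]
Following \cite{HN,HHN}, put $\Omega^{\mathrm{red}}_\beta=(-1)^{d-1}\Omega_\beta/d$.

\begin{corollary}\label{cor:bps}
Let $\delta_\beta=1$ if $D^2=2$ and $\beta=D$, and let $\delta_\beta=0$ otherwise. For $D^2\geq2$,
\[
\Omega^{\mathrm{red}}_\beta=(-1)^{d-1}\Big(\sum_{m=0}^{d-1}n_{\beta-mE}-\delta_\beta\Big).
\]
\end{corollary}

\begin{proof}
Let $t_\beta$ be the expression in brackets. An integer divides $\beta-mE$ exactly when it divides $\beta$ and $m$. So Theorem~\ref{thm:delpezzo} reads
\[
(-1)^{d-1}N^{\log}_{0,\beta}=\sum_{j|\beta}\frac{(d/j)\,t_{\beta/j}}{j^2}.
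\]
Induction on divisibility gives $\Omega_\beta=d\,t_\beta$.
\end{proof}

For lines, conics and cubics in $\PP^2$ the sums are $3-2$, $-6+5$ and $27-32+7$. They give $N^{\log}_{0,\beta}=3,\ 21/4,\ 55/3$, in agreement with \cite[Theorem~E]{vGNS}.

For $D^2=3$ and $D^2=2$, the lattice $D^\perp$ is of type $E_6$ and $E_7$ respectively, and $\beta$ projects to a weight. The expected dictionary identifies $\Omega_\beta^{\mathrm{red}}$ with the multiplicity of this weight in the representation $\Omega_{\mathrm{red}}(d\gamma_1)$ of \cite{HN,HHN}. The table compares the two. Classes are written on a blowup of the plane, and for the local invariants see \cite{CvGKT,HKP}.
\[
\begin{array}{c|l|c|l|c|l}
D^2&\beta&d&n_{\beta-mE},\ m=0,1,\ldots&\Omega^{\mathrm{red}}_\beta&\text{weight multiplicity}\\ \hline
3&(3;1^5)&4&-32,\ 27,\ -2,\ 0&7&5+2\\
2&(3;1^7)&2&-20,\ 12&9&7+2\\
2&(3;1^6)&3&27,\ -20,\ 1&8&6+2\\
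2&(4;2,1^6)&4&-200,\ 180,\ -20,\ 0&40&22+12+6\\
2&(6;2^7)&4&-976,\ 927,\ -132,\ 1&180&77+54+42+7
\end{array}
\]
The last column is computed from $\overline{\mathbf{351}}+2\cdot\overline{\mathbf{27}}$ for $E_6$ \cite[(1.3)]{HN}. For $E_7$ it is computed from
\[
\mathbf{133}+2\cdot\mathbf1,\qquad\mathbf{912}+2\cdot\mathbf{56},\qquad\mathbf{8645}+2\cdot\mathbf{1539}+6\cdot\mathbf{133}+7\cdot\mathbf1,
\]
which are the entries $d=2,3,4$ of \cite[Table~1]{HHN}.

\section{Self-intersections III: conifold transition}\label{sec:conifold}

\subsection{All-genus correspondence}
Suppose now that $D^2\geq4$. Let $N^{\log}_{g,\beta}$ be the integral of $(-1)^g\lambda_g$ over the genus $g$ version of $\K^{\max}_{0,1}(S|D,\beta)$.

\begin{theorem}\label{thm:allgenus}
For each $g$ only finitely many $N^{\loc}_{g,\beta-mE}$ are nonzero, and
\[
\sum_{g\geq0}N^{\log}_{g,\beta}\,\hbar^{2g-1}=(-1)^{d-1}\,2\sin(d\hbar/2)\sum_{g\geq0}\sum_{m\in\mathbb Z}N^{\loc}_{g,\beta-mE}\,\hbar^{2g-2}.
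\]
\end{theorem}

In this section we take $S'$ to be the blowup at the node, and write $\widetilde D$ for the strict transform of $D$. The anticanonical divisor $\widetilde D+E$ is positive on $\widetilde D$ and on $E$, and it meets every other curve because $D$ is ample. So $S'$ is del Pezzo, and its local invariants are those of a general blowup.

The proof rests on one vanishing result. Let $P$ be the blowup of $\PP^2$ at a point, with exceptional curve $E_\infty$, and let $H\subseteq P$ be a line disjoint from $E_\infty$. For contact orders $\mu=(\mu_1,\ldots,\mu_k)$ with sum $a>0$, put
\[
C_{g,\mu,m}=\int_{[\K_{g,\mu}(P|H,\,aH-mE_\infty)]^{\virt}}\mathrm e\big(R^1\pi_*f^*\OO_P(E_\infty-2H)\big)\prod_{i=1}^k\ev_i^*[\mathrm{pt}],
\]
where $[\mathrm{pt}]$ is the class of a point on $H$.

\begin{lemma}\label{lem:cap}
For fixed $g$ and $\mu$, only finitely many $C_{g,\mu,m}$ are nonzero, and $\sum_mC_{g,\mu,m}=0$.
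\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:allgenus}]
Consider maps relative to $E$ with no markings, and put
\[
I_{g,\beta}=\int_{[\K_{g}(S'|E,\beta)]^{\virt}}\mathrm e\big(R^1\pi_*f^*\OO_{S'}(-\widetilde D)\big).
\]
The curves $\widetilde D\cong\PP^1$ and $E$ meet transversely in two points. We have $\widetilde D^2\geq0$, $\widetilde D\cdot\beta=d>0$ and $E\cdot\beta=0$. Under these hypotheses \cite[Theorem~A]{vGNS} states that
\[
\sum_{g\geq0}N^{\log}_{g,\beta}\,\hbar^{2g-1}=(-1)^{d-1}\,2\sin(d\hbar/2)\sum_{g\geq0}I_{g,\beta}\,\hbar^{2g-2}.
\]
It remains to show that $I_{g,\beta}=\sum_mN^{\loc}_{g,\beta-mE}$.

Degenerate $S'$ to the normal cone of $E$. The central fibre is $S'\cup P$, with $E\subseteq S'$ glued to $H\subseteq P$. Let $\mathcal L$ be the pullback of $\OO_{S'}(-\widetilde D)$, twisted by minus the strict transform of $E\times\Aone$. It restricts to $\omega_{S'}$ on the general fibre. On the two central components it restricts to $\OO_{S'}(-\widetilde D)$ and $\OO_P(E_\infty-2H)$.

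Apply the degeneration formula \cite{Li} to the total Chern class $c(-\R(\mathcal L))$. By the normalisation sequence, this is the product of the corresponding classes at the vertices and of a factor $1+\ev^*c_1(\mathcal L)$ for each edge. The graph without edges occurs only for $m=0$ and contributes $I_{g,\beta}$.

Every other graph has a $P$-vertex $v$ with $k\geq1$ edges and class $aH-m_vE_\infty$. The $S'$-vertices determine the splitting of $\beta$, while $m$ is the sum of the $m_v$. Apart from the choice of the $m_v$ there are finitely many graphs, since the nef divisor $\widetilde D=D-2E$ bounds the contact orders at an $S'$-vertex. Summing over $m$ therefore amounts to summing independently over each $m_v$.

Since $2H-E_\infty$ is ample, $-\R(\mathcal L)$ is the class of a bundle of rank $g_v-1+2a-m_v$ at $v$. The virtual dimension exceeds this rank by $k$. So the vertex class pushes forward to $C_{g_v,\mu,m_v}[H^k]$ under evaluation at the edges. By Lemma~\ref{lem:cap}, the sum over $m_v$ is finite and vanishes.
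\end{proof}

\subsection{Vanishing of $P$-vertices}
We prove Lemma~\ref{lem:cap} by the conifold argument of Li and Ruan \cite{LR}, in the algebraic form of \cite{LY}.

\subsubsection{A smoothing without curves}
Let $s_1,s_2$ be linear forms cutting out the blown-up point of $\PP^2$. Let $u_1,u_2$ be the fibre coordinates on the total space of $\OO_{\PP^2}(-1)^{\oplus2}$, and put
\[
T_t=\{s_1u_1+s_2u_2=t\}.
\]
Every complete curve in this total space lies in the zero section. So for $t\neq0$, the smooth threefold $T_t$ contains no complete curves.

The threefold $T_0$ has one ordinary double point. The exact sequence
\[
0\to\OO_P(E_\infty-2H)\to\OO_P(-H)^{\oplus2}\xrightarrow{(s_1,s_2)}\OO_P(-E_\infty)\to0
\]
shows that the total space $T$ of $\OO_P(E_\infty-2H)$ is a small resolution of $T_0$. We work throughout relative to the preimage of $H$, which is smooth over the $t$-line and avoids the double point. The number $C_{g,\mu,m}$ is the relative invariant of $T$ with insertions pulled back from points of $H$. The corresponding invariant of $T_t$ is zero.

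\subsubsection{Comparing the two sides}
Let $\widetilde T$ be the blowup of $T_0$ at the double point, with exceptional divisor $Q=\PP^1\times\PP^1$. There are two degenerations with central fibre of the form $\widetilde T\cup_QB$:
\begin{enumerate}
\item The degeneration of $T$ to the normal cone of $E_\infty$. Here $B$ is the projective completion of $\OO_{\PP^1}(-1)^{\oplus2}$.
\item The blowup of the singular point in the total space of the family $T_{t^2}$. Here $B$ is a smooth quadric threefold.
\end{enumerate}
Since $a>0$, every stable map which occurs lies over the zero section. So the moduli spaces are proper over the base. They are open and closed in the moduli spaces of a projective completion of the family, and the degeneration formula applies.

In both cases $c_1(B)=3Q$. A $B$-vertex of class $\gamma$ with $j\geq1$ edges has no other markings, so in any genus its virtual dimension is
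\[
2\,Q\cdot\gamma+j\geq3j>\dim Q^j.
\]
Its virtual class thus pushes forward to zero on $Q^j$. Only graphs consisting of a single $\widetilde T$-vertex remain.

The first degeneration now identifies $C_{g,\mu,m}$ with the invariant of $\widetilde T$ relative to $Q$, in the class which lifts $aH-mE_\infty$ and has degree zero on $Q$. The second degeneration identifies the sum of all these invariants with the invariant of $T_t$, which is zero. This sum is finite, because in the second family the curves have fixed degree against an ample line bundle. This proves Lemma~\ref{lem:cap}.\qed

\footnotesize
\begin{thebibliography}{CvGKT20}

\bibitem[AC14]{AC} D.~Abramovich and Q.~Chen. Stable logarithmic maps to Deligne--Faltings pairs II. \emph{Asian J. Math.}, 18(3):465--488, 2014.

\bibitem[AW18]{AW} D.~Abramovich and J.~Wise. Birational invariance in logarithmic Gromov--Witten theory. \emph{Compos. Math.}, 154(3):595--620, 2018.

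\bibitem[BBvG20]{BBvG} P.~Bousseau, A.~Brini, and M.~van Garrel. Stable maps to Looijenga pairs. arXiv:2011.08830.

\bibitem[BFGW21]{BFGW} P.~Bousseau, H.~Fan, S.~Guo, and L.~Wu. Holomorphic anomaly equation for $(\PP^2,E)$ and the Nekrasov--Shatashvili limit of local $\PP^2$. \emph{Forum Math. Pi}, 9:e3, 2021.

\bibitem[BNTY23]{BNTY} L.~Battistella, N.~Nabijou, H.-H.~Tseng, and F.~You. The local-orbifold correspondence for simple normal crossing pairs. \emph{J. Inst. Math. Jussieu}, 22, 2023.

\bibitem[Che14]{Chen} Q.~Chen. Stable logarithmic maps to Deligne--Faltings pairs I. \emph{Ann. of Math.}, 180(2):455--521, 2014.

\bibitem[CvGKT20]{CvGKT} J.~Choi, M.~van Garrel, S.~Katz, and N.~Takahashi. Local BPS invariants: enumerative aspects and wall-crossing. \emph{Int. Math. Res. Not.}, 2020.

\bibitem[FP00]{FP} C.~Faber and R.~Pandharipande. Hodge integrals and Gromov--Witten theory. \emph{Invent. Math.}, 139(1):173--199, 2000.

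\bibitem[FW21]{FW} H.~Fan and L.~Wu. Witten--Dijkgraaf--Verlinde--Verlinde equation and its application to relative Gromov--Witten theory. \emph{Int. Math. Res. Not.}, 2021.

\bibitem[Gat02]{Gat} A.~Gathmann. Absolute and relative Gromov--Witten invariants of very ample hypersurfaces. \emph{Duke Math. J.}, 115(2):171--203, 2002.

\bibitem[GPS10]{GPS} M.~Gross, R.~Pandharipande, and B.~Siebert. The tropical vertex. \emph{Duke Math. J.}, 153(2):297--362, 2010.

\bibitem[GS13]{GS} M.~Gross and B.~Siebert. Logarithmic Gromov--Witten invariants. \emph{J. Amer. Math. Soc.}, 26(2):451--510, 2013.

\bibitem[HHN19]{HHN} Q.~Hao, L.~Hollands, and A.~Neitzke. BPS states in the Minahan--Nemeschansky $E_7$ theory. arXiv:1905.09879.

\bibitem[HKP13]{HKP} M.-X.~Huang, A.~Klemm, and M.~Poretschkin. Refined stable pair invariants for E-, M- and $[p,q]$-strings. \emph{J. High Energy Phys.}, 11:112, 2013.

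\bibitem[HN16]{HN} L.~Hollands and A.~Neitzke. BPS states in the Minahan--Nemeschansky $E_6$ theory. arXiv:1607.01743.

\bibitem[Leh99]{Lehn} M.~Lehn. Chern classes of tautological sheaves on Hilbert schemes of points on surfaces. \emph{Invent. Math.}, 136(1):157--207, 1999.

\bibitem[Li02]{Li} J.~Li. A degeneration formula of GW-invariants. \emph{J. Differential Geom.}, 60(2):199--293, 2002.

\bibitem[LR01]{LR} A.-M.~Li and Y.~Ruan. Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds. \emph{Invent. Math.}, 145(1):151--218, 2001.

\bibitem[LY06]{LY} C.-H.~Liu and S.-T.~Yau. Extracting Gromov--Witten invariants of a conifold from semi-stable reduction and relative GW-invariants of pairs. In \emph{Mirror Symmetry V}. Amer. Math. Soc., 2006.

\bibitem[Man12]{Man} C.~Manolache. Virtual pull-backs. \emph{J. Algebraic Geom.}, 21(2):201--245, 2012.

\bibitem[NR22]{NR} N.~Nabijou and D.~Ranganathan. Gromov--Witten theory with maximal contacts. \emph{Forum Math. Sigma}, 10:e5, 2022.

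\bibitem[Ryd11]{Rydh} D.~Rydh. The canonical embedding of an unramified morphism in an \'etale morphism. \emph{Math. Z.}, 268:707--723, 2011.

\bibitem[vGGR19]{vGGR} M.~van Garrel, T.~Graber, and H.~Ruddat. Local Gromov--Witten invariants are log invariants. \emph{Adv. Math.}, 350:860--876, 2019.

\bibitem[vGNS23]{vGNS} M.~van Garrel, N.~Nabijou, and Y.~Schuler. Gromov--Witten theory of bicyclic pairs. arXiv:2310.06058.

\end{thebibliography}

\end{document}
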